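\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{GPthm}{Gieseker-Petri Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\begin{document}

\title{A Sharp Gieseker-Petri Theorem for Chains of Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all curves whose skeleton is a given chain of loops satisfy the Gieseker-Petri Theorem if and only if the chain is Brill-Noether general. This holds in all ranks and all characteristics, with or without bridges, and it answers a question of Jensen and Payne. For arbitrary edge lengths, we bound the dimension of the kernel of the Petri map.
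\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g$, and let $\mathcal{G}^r_d(X)$ be the scheme of linear series of degree $d$ and rank $r$ on $X$. The local geometry of this scheme at a series $V \subset H^0(X,L)$ is governed by the \emph{Petri map}
$$ \mu_V : V \otimes H^0(X,K_X-L) \to H^0(X,K_X). $$
Indeed, the tangent space at $V$ has dimension $\rho + \dim \ker \mu_V$, where $\rho = g-(r+1)(g-d+r)$ \cite[IV.4]{ACGH}.

\begin{GPthm} \cite{Gieseker}
On a general curve, $\mu_V$ is injective for every linear series $V$.
\end{GPthm}

Further proofs were found by Eisenbud and Harris \cite{EH} and by Lazarsfeld \cite{Laz}. The tropical approach seeks a condition on the skeleton of a curve over a valued field which guarantees that the curve is general in this sense. It began with the proof of the Brill-Noether Theorem by Cools, Draisma, Payne and Robeva \cite{CDPR}, and it centers on the following graphs.

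A \emph{chain of $g \geq 2$ loops} is a metric graph $\Gamma$ built from loops $\gamma_1, \ldots, \gamma_g$. The loop $\gamma_k$ consists of two edges, of lengths $\ell_k, m_k > 0$, joining a left vertex $v_k$ to a right vertex $w_k$. For $k<g$, a bridge of length $n_k \geq 0$ joins $w_k$ to $v_{k+1}$, where $n_k=0$ means that $w_k = v_{k+1}$. The \emph{torsion order} $t_k$ is $a+b$ if $\ell_k/m_k = a/b$ in lowest terms, and is $\infty$ if this ratio is irrational. We agree that $\infty$ divides only $0$.

Throughout, $\KK$ is an algebraically closed field, complete with respect to a nontrivial real valuation whose value group contains the edge lengths of $\Gamma$. Its characteristic and residue characteristic are arbitrary. A \emph{lift} of $\Gamma$ is a smooth projective curve of genus $g$ over $\KK$ whose minimal skeleton is isometric to $\Gamma$.

Baratham, Jensen, Mata, Nguyen and Parekh \cite{BJMNP} considered chains with all $n_k=0$ and all $t_k > 2g-2$. They proved that there is no divisor $D$ of positive rank for which the class of $K_\Gamma-2D$ is effective, deduced the Gieseker-Petri Theorem for pencils, and suggested that lifts of their graph should satisfy the theorem in all ranks. Jensen and Payne \cite{JP} proved the theorem in all ranks, again for $t_k>2g-2$, but with bridges of positive length. They left open whether the bridges are needed when $\rho>0$ \cite[Remark 1.2]{JP}. On the combinatorial side, Pflueger \cite{Pf} determined which chains are \emph{Brill-Noether general}, meaning that all the loci $W^r_d(\Gamma)$ have the expected dimension, and are empty when $\rho<0$. His result is the equivalence of (a) and (b) below. We prove that the same condition settles the Gieseker-Petri problem.

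\begin{theorem}
\label{mainthm}
Let $\Gamma$ be a chain of $g$ loops, with bridges of any lengths $n_k \geq 0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $t_k > \min(k,g+1-k)$ for all $k$.
\item[(b)] $\Gamma$ is Brill-Noether general.
\item[(c)] There is no divisor $D$ of positive rank on $\Gamma$ for which the class of $K_\Gamma-2D$ is effective.
\item[(d)] On every lift of $\Gamma$, the Petri map of every linear series is injective.
\item[(e)] On every lift of $\Gamma$, the Petri map of every pencil is injective.
\end{enumerate}
\end{theorem}

Thus the suggestion of \cite{BJMNP} is correct, and the bridges in \cite{JP} are unnecessary. Moreover, the bound $2g-2$ in both papers can be lowered to $\min(k,g+1-k)$, and the conclusions of both fail for every chain that violates the new bound. The equivalence of (b) and (d) does not extend to arbitrary metric graphs (Example \ref{NotChain}).

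We obtain (d) from an estimate that has no hypothesis on the edge lengths. Put $\alpha_1 = \beta_g = 0$, and define
$$ \alpha_{k+1} = \begin{cases} \alpha_k+2 & \text{if } t_k \mid \alpha_k, \\ \alpha_k+1 & \text{otherwise,} \end{cases}
\qquad
\beta_{k-1} = \begin{cases} \beta_k+2 & \text{if } t_k \mid \beta_k, \\ \beta_k+1 & \text{otherwise.} \end{cases} $$

\begin{theorem}
\label{kernelthm}
For every linear series $V$ on a lift of any chain of $g$ loops,
$$ \dim \ker \mu_V \leq \sum_{k=1}^g \left\lfloor \frac{\min(\alpha_k,\beta_k)}{t_k} \right\rfloor . $$
\end{theorem}

The right side vanishes under condition (a). We do not claim that the bound is attained for every chain, but it is attained by $t$-gonal curves for all $t$ and $g$ (Example \ref{Gonal}).

Eisenbud and Harris \cite{EH} follow an element of $\ker \mu_V$ along a chain of curves, using bases adapted to two neighboring components, and this device reappears in \cite{JP}. We use such bases too, but we examine only one vertex: the leftmost vertex at which the valuation of the tensor is smallest. There the two sides of the graph determine opposite flags in a space of functions on $\PP^1$. These flags are those underlying Osserman's multivanishing sequences \cite{Oss}, and the comparison of two flags is akin to Pflueger's coupled Petri map \cite{PfVersal}. For the converse, we find the normal fan of the Newton polyhedron of a Gieseker-Petri divisor near a totally degenerate curve. This uses an induction on the genus modeled on that of Farkas \cite{F1,F2}, with a nonseparating node in place of his elliptic tail.

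Section 2 collects background. In Section 3 we show that (a) implies (c), and we prove Theorem \ref{kernelthm}. In Section 4 we construct special lifts and complete the proof of Theorem \ref{mainthm}.

\section{Preliminaries}

We assume the basic theory of divisors on metric graphs and of skeletons of curves. An account suited to our purposes is \cite[\S 2]{JP}.

\subsection{Special Divisors on a Chain of Loops}

We recall the coordinates of \cite[\S 3]{Pf}. For $\xi \in \RR/(1+m_k/\ell_k)\ZZ$, let $\langle \xi \rangle_k$ be the point of $\gamma_k$ at signed distance $\xi \ell_k$ from $w_k$, oriented so that $v_k = \langle -1 \rangle_k$. An integer is zero in this group exactly when $t_k$ divides it. A divisor $D$ of degree $d$ is equivalent to a unique divisor of the form
$$ \sum_{k=1}^g \langle \xi_k(D) \rangle_k + (d-g)w_g . $$
The map $D \mapsto \xi_k(D)-(k-1)$ is additive. It sends $\langle \xi \rangle_k$ to $\xi$, points to the left of $\gamma_k$ to $-1$, and points to the right of $\gamma_k$ to $0$. It therefore sends $K_\Gamma$ to $-2(k-1)$, and so
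\begin{equation}
\label{eq:xi}
2\xi_k(D) + \xi_k(K_\Gamma-2D) = k-1 .
\end{equation}

\begin{proposition} \cite{Pf}
\label{Tableaux}
Let $D$ have degree $d$ and rank at least $r \geq 0$, with $g-d+r>0$. Then the rectangle with $r+1$ rows and $g-d+r$ columns can be filled with symbols from $\{1,\ldots,g\}$, strictly increasing along rows and columns, so that $\xi_k(D) = x-y$ whenever $k$ appears in column $x$ and row $y$.
\end{proposition}

\subsection{Specialization of Functions and Differentials}

Let $\cO$ be the valuation ring of $\KK$, with maximal ideal $\mathfrak{m}$ and residue field $\kappa$. A lift $X$ of $\Gamma$ has a semistable model whose special fiber has one component $X_u \cong \PP^1_\kappa$ for each vertex $u \in \{v_1,w_1,\ldots,v_g,w_g\}$, and one node for each edge.

A nonzero rational function $f$ on $X$ has a valuation $\val_u(f)$ along $X_u$. After scaling $f$ to make this valuation zero, we obtain a nonzero reduction $\bar f$ on $X_u$. The same applies to a rational differential $\eta$, viewed as a section of the relative dualizing sheaf. These valuations extend to continuous piecewise linear functions on $\Gamma$ with integer slopes, and the slope formula says the following (see \cite[\S 2]{JP}, and \cite[\S 2]{KRZB} for differentials).
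\begin{enumerate}
\item[(S1)] The outgoing slope at $u$ along the edge corresponding to a node $p$ is $\ord_p \bar f$ for a function, and $\ord_p \bar\eta + 1$ for a differential.
\item[(S2)] At an interior point of an edge, the slope drops by the degree of the part of $\ddiv f$, or $\ddiv \eta$, that retracts to this point.
\item[(S3)] Away from the nodes, $\ddiv \bar f$ and $\ddiv \bar\eta$ are the specializations to $X_u$ of $\ddiv f$ and $\ddiv \eta$.
\end{enumerate}

Let $D$ be a divisor on $X$. We identify $H^0(D)$ with the functions satisfying $\ddiv f \geq -D$, and $H^0(K_X-D)$ with the differentials satisfying $\ddiv \eta \geq D$. Consider an edge of length $l_p$ from $u$ to $u'$, corresponding to the node $p$. Put $\Delta = \val_{u'} - \val_u$, and let $c_p$ be the sum of the distances to $u'$ of the retractions of those points of $D$ that retract to the interior of the edge, counted with their coefficients in $D$. Integrating the slopes along the edge, we find that for nonzero $f \in H^0(D)$ and $\eta \in H^0(K_X-D)$, the reductions on $X_u$ satisfy
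\begin{equation}
\label{eq:edge}
\ord_p \bar f \geq \frac{\Delta(f)-c_p}{l_p}, \qquad \ord_p \bar\eta + 1 \geq \frac{\Delta(\eta)+c_p}{l_p}.
\end{equation}

\subsection{Valuations of Tensors}

Let $V \subset H^0(D)$ be a subspace, and put $V' = H^0(K_X-D)$. The reductions on $X_u$ of elements of $V$ span a $\kappa$-vector space $\overline{V}_u$ of the same dimension as $V$ \cite[\S 4]{AB}. Lifting a basis shows that $V_u = \{ f \in V : \val_u(f) \geq 0 \}$ is a free $\cO$-module with $V_u \otimes \kappa = \overline{V}_u$. The same holds for $V'$. The lattice $V_u \otimes V'_u$ defines a valuation $\val_u$ on $V \otimes V'$, and a tensor $\theta$ with $\val_u(\theta) \geq 0$ has a reduction $\bar\theta \in \overline{V}_u \otimes \overline{V'}_u$.

Given a second vertex $u'$, the theory of elementary divisors over $\cO$ provides a basis $\{f_i\}$ of $V_u$ that becomes a basis of $V_{u'}$ after its members are rescaled. Choose a basis $\{\eta_j\}$ of $V'_u$ in the same way. For $\theta = \sum c_{ij} f_i \otimes \eta_j$, we then have
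\begin{equation}
\label{eq:tensor}
\val_u(\theta) = \min_{i,j} \val(c_{ij}), \qquad
\val_{u'}(\theta) = \min_{i,j} \big( \val(c_{ij}) + \Delta(f_i) + \Delta(\eta_j) \big).
\end{equation}

\section{Combinatorial Arguments}

\subsection{Divisors of Positive Rank}

We first extend the main theorem of \cite{BJMNP} to all chains satisfying (a).

\begin{proposition}
\label{RankOne}
Condition (a) of Theorem \ref{mainthm} implies condition (c).
\end{proposition}

\begin{proof}
Suppose that $D$ has degree $d$ and positive rank, and that $E \sim K_\Gamma - 2D$ is effective. Put $h = g-d+1$, so that $\deg E = 2h-4$ and $h \geq 2$. Proposition \ref{Tableaux} gives a filling for $D$ with two rows of length $h$, and a filling for $E$ with one row of length $\max(g-2h+4,0)$. Let $a_k$, $b_k$ and $e_k$ count the entries that are at most $k$ in these three rows, respectively, and set
$$ \delta_k = a_k-b_k+1, \qquad z_k = a_k+b_k+e_k-k . $$
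The positive integers $\delta_k$ change by at most one at each step, and $\delta_0=\delta_g=1$. Hence
\begin{equation}
\label{eq:delta}
1 \leq \delta_{k-1} \leq k, \qquad 1 \leq \delta_k \leq g+1-k .
\end{equation}

If $k$ appears in the first row for $D$, then $\xi_k(D) = a_{k-1}$. If it appears in the second, then $\xi_k(D) = b_{k-1}-1$. It cannot appear in both, for then $t_k$ would divide $\delta_{k-1} = \delta_k$, contrary to (a) and \eqref{eq:delta}. It follows that $z_k \leq z_{k-1}+1$, with equality exactly when $k$ appears in both fillings. In that case $\xi_k(E) = e_{k-1}$, and substituting into \eqref{eq:xi} shows, for either row, that
$$ t_k \mid \delta_{k-1} + (\delta_k-\delta_{k-1})(z_{k-1}-1). $$

Since $z_0=0$ and $z_g \geq 4$, there are indices $k<k'$ at which $z$ rises from $1$ to $2$ and from $2$ to $3$, respectively. At the first, $t_k$ divides $\delta_{k-1}$, so $t_k \leq k$, and (a) forces $k > (g+1)/2$. At the second, $t_{k'}$ divides $\delta_{k'}$, so $t_{k'} \leq g+1-k'$, and (a) forces $k' < (g+1)/2$. This is a contradiction.
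\end{proof}

\subsection{Slopes of Regular Differentials}

For the rest of this section, $X$ is a lift of an arbitrary chain $\Gamma$. We will twice use the following observation: if $x$ and $y$ are integers with $x\ell_k = ym_k$, then $t_k$ divides $x+y$.

\begin{lemma}
\label{Slopes}
Let $\omega$ be a nonzero regular differential on $X$, let $\psi$ be its valuation function on $\Gamma$, and let $\sigma_k$ be the sum of the outgoing slopes of $\psi$ at $v_k$ along the two edges of $\gamma_k$. Then $-\beta_k \leq \sigma_k \leq \alpha_k$.
\end{lemma}

\begin{proof}
By (S2), $\psi$ is concave on each edge. A differential on $\PP^1$ has degree $-2$, so by (S1) and (S3), the outgoing slopes at a vertex of valence $n$ sum to at most $n-2$. In particular, $\sigma_1 \leq 0$.

Let $\sigma'_k$ be the sum of the incoming slopes at $w_k$ along $\gamma_k$. The two facts above give $\sigma'_k \leq \sigma_k$ and $\sigma_{k+1} \leq \sigma'_k+2$, whether or not $n_k=0$. If $\sigma'_k=\sigma_k$, then $\psi$ is linear on both edges of $\gamma_k$, and the observation shows that $t_k \mid \sigma_k$. Thus $\sigma_{k+1} \leq \sigma_k+2$ if $t_k \mid \sigma_k$, and $\sigma_{k+1} \leq \sigma_k+1$ otherwise. This upper bound is a nondecreasing function of the integer $\sigma_k$, so $\sigma_k \leq \alpha_k$ by induction. Reading the chain from right to left gives $-\sigma'_k \leq \beta_k$, and hence $\sigma_k \geq -\beta_k$.
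\end{proof}

\subsection{The Kernel of the Petri Map}

Fix $D$, $V$ and $V'$ as in Section 2. We say that $\theta \in V \otimes V'$ \emph{starts at} a vertex $u$ if $\val_u(\theta)=0$, the valuation of $\theta$ is nonnegative at all vertices, and it is positive at all vertices to the left of $u$.

\begin{proposition}
\label{Local}
For each vertex $u$, there is a subspace $T_u \subset \overline{V}_u \otimes \overline{V'}_u$ that contains the reduction of every $\theta \in \ker \mu_V$ starting at $u$, such that
$$ \dim T_{v_k} \leq \left\lfloor \frac{\min(\alpha_k,\beta_k)}{t_k} \right\rfloor $$
for all $k$, and $T_u = 0$ if $u$ is not one of the $v_k$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Two flags.} Suppose that $u$ has a right neighbor $u'$, and let $Q \subset X_u$ consist of the one or two nodes that lead to it. In the notation of \eqref{eq:edge}, define for $s \in \RR$
$$ B(s) = \sum_{p \in Q} \left\lceil \frac{s-c_p}{l_p} \right\rceil p, \qquad
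B^+(s) = \sum_{p \in Q} \left( \left\lfloor \frac{s-c_p}{l_p} \right\rfloor + 1 \right) p . $$
Then $B(s) \leq B^+(s) \leq B(s')$ for $s<s'$. The degree of $B^+(s)-B(s)$ is the number of $p \in Q$ with $s \in c_p + l_p\ZZ$. Let $f \in V$ and $\eta \in V'$ be nonzero, and put $s = \Delta(f)$. By \eqref{eq:edge}, the following hold at the points of $Q$:
\begin{align}
\Delta(f)+\Delta(\eta) \geq 0 \ &\Longrightarrow \ \ddiv \bar f \geq B(s) \text{ and } \ddiv \bar\eta \geq -B^+(s), \label{eq:weak} \\
\Delta(f)+\Delta(\eta) > 0 \ &\Longrightarrow \ \ddiv \bar f \geq B(s) \text{ and } \ddiv \bar\eta \geq -B(s). \label{eq:strict}
\end{align}
Refine the totally ordered collection of all $B(s)$ and $B^+(s)$ to an increasing sequence $(B_i)_{i \in \ZZ}$ of divisors supported on $Q$, in which consecutive terms differ by one point.

The same construction for the left neighbor gives a set of nodes $P$ and a sequence $(A_i)_{i \in \ZZ}$ of divisors supported on $P$, which we index in \emph{decreasing} order. Let $D_u$ be the specialization of the part of $D$ that retracts to $u$. If $u$ has no neighbor on one side, we take $P$ or $Q$ to be a single point that is neither a node nor in the support of $D_u$, and we use the sequence of its multiples. In all cases, we shift the indices so that $\deg(A_i+B_i-D_u)=0$ for all $i$.

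\textbf{Step 2: Adapted bases.} Since $X_u \cong \PP^1$, there are functions $\varphi_i$ and differentials $\varepsilon_i$ with
$$ \ddiv \varphi_i = A_i+B_i-D_u, \qquad \ddiv \varepsilon_i = D_u - A_{i-1}-B_{i+1}. $$
Their orders along $Q$ show that each family is linearly independent. Counting dimensions, we see that for $i \leq j$:
\begin{itemize}
\item $\varphi_i,\ldots,\varphi_j$ is a basis of the functions with divisor at least $A_j+B_i-D_u$;
\item $\varepsilon_i,\ldots,\varepsilon_j$ is a basis of the differentials with divisor at least $D_u-A_{i-1}-B_{j+1}$.
\end{itemize}
By (S3), it follows that $\overline{V}_u$ lies in the span of the $\varphi_i$, and $\overline{V'}_u$ in the span of the $\varepsilon_i$.

\textbf{Step 3: The shape of the reduction.} Let $\theta$ start at $u$. There is a unique expression $\bar\theta = \sum y_{ab}\, \varphi_a \otimes \varepsilon_b$.

Apply \eqref{eq:tensor} to the left neighbor of $u$, where the valuation of $\theta$ is positive. It expresses $\bar\theta$ as a combination of tensors $\bar f \otimes \bar\eta$ with $\Delta(f)+\Delta(\eta)>0$. By the analogue of \eqref{eq:strict} on the left, each of these satisfies $\ddiv \bar f \geq A_i$ and $\ddiv \bar\eta \geq -A_i$ along $P$, for some $i$. This is also true when there is no left neighbor, with $A_i=0$. Such an $\bar f$ involves only $\varphi_a$ with $a \leq i$, and $\bar\eta$ involves only $\varepsilon_b$ with $b \geq i+1$. Therefore
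\begin{equation}
\label{eq:left}
y_{ab} \neq 0 \ \Longrightarrow \ a<b .
\end{equation}

Now apply \eqref{eq:tensor} to the right neighbor, where the valuation of $\theta$ is nonnegative. Using \eqref{eq:weak}, we find in the same way that
\begin{equation}
\label{eq:right}
y_{ab} \neq 0 \ \Longrightarrow \ a \geq i \text{ and } b \leq j-1, \text{ where } (B_i,B_j) = (B(s),B^+(s)) \text{ for some } s.
\end{equation}
When there is no right neighbor, these inequalities hold with $B_i=B_j=0$.

We always have $j \leq i+2$. Hence \eqref{eq:left} and \eqref{eq:right} together force $j=i+2$ and $(a,b)=(i,i+1)$. In particular, $Q$ has two points, so $u=v_k$ for some $k$. At any other vertex we may therefore take $T_u=0$.

\textbf{Step 4: Counting terms.} Let $u=v_k$. Let $I$ be the set of indices $i$ such that $\varphi_i \in \overline{V}_u$, $\varepsilon_{i+1} \in \overline{V'}_u$, and $(B_i,B_{i+2}) = (B(s_i),B^+(s_i))$ for some $s_i$. This set does not depend on $\theta$. By Step 3, $\bar\theta = \sum_i y_i \, \varphi_i \otimes \varepsilon_{i+1}$. Since $\bar\theta \in \overline{V}_u \otimes \overline{V'}_u$, contracting with linear functionals on either factor shows that $y_i = 0$ unless $i \in I$.

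For $i \in I$, the divisor of $\varphi_i\varepsilon_{i+1}$ is $B_i-B_{i+2} = -\sum_{p \in Q} p$. We may thus scale the $\varepsilon_{i+1}$ so that these products all equal the same nonzero differential. If $\mu_V(\theta)=0$, it follows that $\bar\theta$ lies in
$$ T_u = \Big\{ \sum_{i \in I} y_i \, \varphi_i \otimes \varepsilon_{i+1} \ : \ \sum_{i \in I} y_i = 0 \Big\}, $$
a space of dimension $\max(|I|-1,0)$.

Finally, let $i<j$ be elements of $I$. Then $s_j-s_i$ is an integer multiple of both $\ell_k$ and $m_k$, so
$$ j-i = \deg(B_j-B_i) = \frac{s_j-s_i}{\ell_k} + \frac{s_j-s_i}{m_k} $$
is divisible by $t_k$. The products $\varphi_j\varepsilon_{i+1}$ and $\varphi_i\varepsilon_{j+1}$ are reductions of regular differentials on $X$. By (S1), these differentials have $\sigma_k = j-i$ and $\sigma_k = i-j$, respectively. Lemma \ref{Slopes} gives $j-i \leq \min(\alpha_k,\beta_k)$, and the bound on $\dim T_u$ follows.
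\end{proof}

\begin{proof}[Proof of Theorem \ref{kernelthm}]
Let $N$ be the $\cO$-module of elements of $\ker \mu_V$ with nonnegative valuation at every vertex. It embeds diagonally in the finite free module $\bigoplus_u V_u \otimes V'_u$. The quotient is finitely generated and torsion-free, hence free. So $N$ is a direct summand, free of rank $\dim \ker \mu_V$, and $N/\mathfrak{m}N$ embeds in $\bigoplus_u \overline{V}_u \otimes \overline{V'}_u$. Filter $N/\mathfrak{m}N$ by the position of the leftmost nonzero component. By Proposition \ref{Local}, the graded piece at $u$ embeds in $T_u$. Hence $\dim \ker \mu_V \leq \sum_u \dim T_u$.
\end{proof}

\begin{corollary}
\label{Petri}
Condition (a) of Theorem \ref{mainthm} implies condition (d).
\end{corollary}

\begin{proof}
For $k \leq (g+1)/2$ we have $t_k>k$. Since $\alpha_1=0$ and $\alpha_2=2$, induction gives $\alpha_k = k$ for $2 \leq k \leq (g+1)/2$. Thus $\alpha_k<t_k$ for all $k \leq (g+1)/2$. Symmetrically, $\beta_k<t_k$ for all $k \geq (g+1)/2$. Every term of the sum in Theorem \ref{kernelthm} is therefore zero.
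\end{proof}

\begin{example}
\label{Gonal}
Suppose that every $t_k$ equals the same integer $t$. The sequence $\alpha_k$ lists the nonnegative integers not congruent to $1$ modulo $t$, so $\lfloor \alpha_k/t \rfloor = \lfloor (k-1)/(t-1) \rfloor$. The bound of Theorem \ref{kernelthm} becomes
$$ \sum_{k=1}^g \left\lfloor \frac{\min(k-1,g-k)}{t-1} \right\rfloor = \sum_{j=1}^r \big( g-2j(t-1) \big), \qquad \text{where } r = \left\lfloor \frac{g}{2(t-1)} \right\rfloor . $$
In residue characteristic zero, the chain with $(\ell_k,m_k,n_k) = (1,t-1,0)$ has a lift that admits a map of degree $t$ to $\PP^1$ \cite[\S 2]{PfGonal}. Let $V \subset H^0(L)$ be the pullback of $H^0(\cO_{\PP^1}(r))$. By Riemann-Roch, $h^0(K_X-L) \geq g-r(t-1)$. Hence
$$ \dim \ker \mu_V \geq (r+1)\big(g-r(t-1)\big)-g = \sum_{j=1}^r \big( g-2j(t-1) \big), $$
and the bound is attained.
\end{example}

\section{Geometric Arguments}

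Call a pencil \emph{Petri special} if its Petri map is not injective. In this section we produce a lift with a Petri special pencil whenever (a) fails. Since $t_k \geq 2$, a failure can occur only for $1<k<g$, so we assume that $g \geq 3$.

\subsection{Adding a Node}

In this subsection we work over $\CC$. Let $\cP_g$ be the locus of pairs $(C,L)$, with $C$ smooth of genus $g$, such that $h^0(L)=2$ and the Petri map of $H^0(L)$ has a one-dimensional kernel. It is locally closed in a finite union of relative Picard varieties over $\mathcal{M}_g$. We call an irreducible divisor in $\Mbar_g$ \emph{simple} if it is the closure of the image of a component of $\cP_g$ of dimension $3g-4$.

The basic example is the closure of the $t$-gonal locus for $g=2t-1$, which is a divisor \cite{HM}. The pairs $(C,L)$ arising from covers of $\PP^1$ of degree $t$ form an irreducible family of dimension $2g+2t-5=3g-4$. A general such pair has $h^0(L)=2$ and $h^0(2L)=3$ \cite{Ballico}. By the basepoint-free pencil trick, the kernel of its Petri map is $H^0(K_C-2L)$, which has dimension one. Since basepoint-freeness is an open condition, these pairs are dense in a component of $\cP_g$, and the divisor is simple.

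\begin{lemma}
\label{AddNode}
Let $Z \subset \Mbar_g$ be a simple divisor. There is a simple divisor in $\Mbar_{g+1}$ that contains $C/(p_1 \sim p_2)$ for every smooth curve $C$ in $Z$ and all distinct $p_1,p_2 \in C$.
\end{lemma}

\begin{proof}
Let $(C,L)$ be a general point of the given component of $\cP_g$, and put $h = h^1(L)$. Let $\theta$ span the kernel of the Petri map. We view $\theta$ as a nonzero section of $L \boxtimes (K_C-L)$ on $C \times C$, and we choose $p_1 \neq p_2$ such that $\theta(p_1,p_2)$ and $\theta(p_2,p_1)$ are both nonzero.

Form a curve $C'$ by attaching to $C$ a line $\PP^1$ with coordinate $\zeta$, gluing $0$ to $p_1$ and $\infty$ to $p_2$. Let $L'$ be a line bundle on $C'$ that restricts to $L$ and to $\cO_{\PP^1}(1)$. Then $H^0(L') = H^0(L)$. Since $\omega_{C'}-L'$ has degree $-1$ on the line, we also have $H^0(\omega_{C'}-L') = H^0(K_C-L)$. The Petri maps of $L$ and $L'$ therefore have the same kernel.

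Let $S_0$ be the Kuranishi space of $(C,p_1,p_2)$, and let $z_1,z_2$ be local coordinates at the marked points. Smoothing the nodes of $C'$ by the equations $z_1\zeta = y_1$ and $z_2/\zeta = y_2$ gives a family over a smooth germ $S = S_0 \times (\CC^2,0)$ of dimension $3g+1$. Let $J$ be the germ at $L'$ of the relative Picard space, which is smooth over $S$ of relative dimension $g+1$.

The locus in $J$ where $h^0=2$ is cut out by $2h$ equations. On this locus the Petri map is a map of vector bundles of ranks $2h$ and $g+1$. Let $Y$ be the locus where it fails to be injective. By semicontinuity, the kernel is one-dimensional along $Y$. Every component of $Y$ has dimension at least
$$ (4g+2) - 2h - (g+2-2h) = 3g . $$
The subset $Y_0 \subset Y$ where $y_1=y_2=0$ parameterizes a point of $\cP_g$, two marked points, and a gluing parameter for the line bundle. It is therefore irreducible of dimension $3g-1$.

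We claim that every point of $Y$ with $y_1y_2=0$ lies in $Y_0$. If not, then by symmetry there is a sequence of points of $Y$ with $y_1 \neq 0$ and $y_2=0$ tending to $L'$. We may choose elements $f_{1,n} \otimes \eta_{1,n} + f_{2,n} \otimes \eta_{2,n}$ of their Petri kernels that converge, factor by factor, to $\theta = f_1 \otimes \eta_1 + f_2 \otimes \eta_2$.

Over $y_2=0$, normalize the persistent node $\infty \sim p_2$. Consider the part of the resulting family formed by the line and a $z_1$-disc. Up to a product with the remaining parameters, it is the blow-up of the $(z_1,y_1)$-bidisc at the origin, and the section $\zeta=\infty$ is the strict transform of $z_1=0$. The universal line bundle, twisted down by this section, has degree zero on the exceptional curve and is therefore trivial here. In such a trivialization, $\eta_{i,n} = \phi_{i,n}(z_1)\,dz_1$ and $\eta_i = \phi_i(z_1)\,dz_1$, with $\phi_{i,n}$ and $\phi_i$ holomorphic on the disc. We have $\phi_{i,n} \to \phi_i$ uniformly on a circle about the origin, so $\phi_{i,n}(0) \to \phi_i(0)$ by Cauchy's formula. Evaluating the relation $\sum_i f_{i,n}\eta_{i,n}=0$ at the node gives
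$$ \sum_i \phi_{i,n}(0) f_{i,n}(p_2) = 0 . $$
In the limit this says that $\theta(p_2,p_1)=0$, a contradiction. The claim follows.

Let $Y'$ be a component of $Y$. By the claim, its intersection with the hypersurface $y_1=0$ lies in $Y_0$. Hence $\dim Y' = 3g$ and $Y' \supset Y_0$. Where $y_1y_2 \neq 0$, our curves are obtained by the gluing $z_1z_2 = y_1y_2$. The family is thus pulled back from the Kuranishi family of $C/(p_1 \sim p_2)$, by a submersion with one-dimensional fibers. It follows that $Y' \smallsetminus Y_0$ maps to a component of $\cP_{g+1}$ of dimension $3g-1 = 3(g+1)-4$.

Let $Z' \subset \Mbar_{g+1}$ be the closure of the image of this component. It contains the image of $Y_0$, and hence the whole irreducible locus of nodal curves in the statement. That locus has dimension $3g-2$ and is contained in the boundary, while $Z'$ is irreducible and is not contained in the boundary. So $\dim Z' = 3g-1$, and $Z'$ is a simple divisor.
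\end{proof}

The union of the finitely many simple divisors is invariant under the automorphisms of $\CC$, so it is defined over $\mathbb{Q}$. Let $\cZ_g$ be its closure in the smooth stack $\Mbar_g$ over $\ZZ$. This is a Cartier divisor that contains no component of the boundary. Having a Petri special pencil of degree $d$ is a closed condition on $\mathcal{M}_g$ over $\ZZ$, because $\mathcal{G}^1_d$ is proper over $\mathcal{M}_g$ and $\dim \ker \mu_V$ is upper semicontinuous. Hence \emph{every smooth curve in $\cZ_g$, over any algebraically closed field, has a Petri special pencil.}

\subsection{The Newton Polyhedron}

Call two of the marked points of $\overline{M}_{0,4}$ left and the other two right. The union of $M_{0,4}$ with the boundary point that separates left from right is $\Spec \ZZ[\lambda,(1-\lambda)^{-1}]$, with that point at $\lambda=0$. Take $g-1$ such curves, and glue the two right points of each to the two left points of the next. Then glue the two remaining left points together, and likewise the two remaining right points. This gives a stable curve of genus $g$ over the unique factorization domain
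$$ R = \ZZ[\lambda_j, (1-\lambda_j)^{-1} : 1 \leq j \leq g-1]. $$
Smoothing the $2g-2$ nodes created by the gluing, with parameters $q_i$, gives a stable curve over $R[[q_1,\ldots,q_{2g-2}]]$. At each closed point it induces the universal formal deformation of its fiber (see \cite[\S 1]{DM}, and compare \cite{Ichikawa}). In particular, its classifying map to $\Mbar_g$ is flat. Since $R$ has trivial Picard group, so does $R[[q]]$, and the pullback of $\cZ_g$ is defined by one series
$$ F = \sum_\nu c_\nu q^\nu, \qquad c_\nu \in R . $$
As $\cZ_g$ contains no boundary component, $F$ is not divisible by any $q_i$ or $\lambda_j$.

By a \emph{point} $(\lambda,q)$ over $\KK$, we mean a choice of $\lambda_j \in \cO$ with $1-\lambda_j$ a unit, together with $q_i \in \mathfrak{m}$. If all coordinates are nonzero, the corresponding curve over $\KK$ is a lift of the chain with $n_j = \val \lambda_j$ and
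$$ (\ell_1+m_1,\ \ell_2,m_2,\ \ldots,\ \ell_{g-1},m_{g-1},\ \ell_g+m_g) = \val q . $$
We call the left side the \emph{length vector} of the chain. It lies in $\Omega = \RR_{>0}^{2g-2}$. By versality, any stable curve over $\cO$ whose special fiber is the totally degenerate curve $\lambda=q=0$ comes from a point $(\lambda,q)$, and the valuations of the coordinates are the thicknesses of the nodes.

A \emph{wall} is a subset of $\Omega$ of the form $\{ b\ell_k = am_k \}$, where $a$ and $b$ are coprime positive integers with $a+b \leq \min(k,g+1-k)$. Condition (a) fails precisely when the length vector lies on a wall. For $x \in \Omega$, put
$$ \Phi(x) = \min \{ \nu \cdot x : c_\nu \neq 0 \}, $$
and let $\Sigma_g \subset \Omega$ be the set where the minimum is attained at least twice. Equivalently, $\Sigma_g$ is the set where the piecewise linear function $\Phi$ is not differentiable. Our goal is to show that $\Sigma_g$ is the union of all the walls.

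\begin{lemma}
\label{Zero}
Fix $\lambda$ over $\KK$ with all $\lambda_j \neq 0$, and let $x \in \Omega$ have coordinates in the value group. Suppose that $\min_\nu ( \val c_\nu(\lambda) + \nu \cdot x )$ is infinite or is attained at least twice. Then $F(\lambda,q)=0$ for some $q$ with $\val q = x$, and $x$ lies on a wall.
\end{lemma}

\begin{proof}
If the minimum is infinite, any $q$ will do. Otherwise, substitute $q_i = \tau_i z^{N_i}$, where $\val \tau_i = x_i$ and the positive integers $N_i$ are chosen so that the finitely many minimizing exponents give distinct powers of $z$. We obtain a series converging on the closed unit disc whose reduction, after scaling, is not a monomial. By Weierstrass preparation, it has a root of valuation zero. This gives the required $q$. The corresponding curve is smooth and lies in $\cZ_g$, so it has a Petri special pencil. By Corollary \ref{Petri}, $x$ lies on a wall.
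\end{proof}

We will apply this lemma over several fields. Recall that any field with a real valuation, possibly trivial, embeds in a complete algebraically closed field with value group $\RR$.

\begin{lemma}
\label{Newton}
The set $\Sigma_g$ is a union of walls. If $x \notin \Sigma_g$ and $\nu$ is the exponent attaining $\Phi(x)$, then the first and last coordinates of $\nu$ are zero, and $c_\nu$ is a unit of $R$.
\end{lemma}

\begin{proof}
Lemma \ref{Zero}, applied with the trivial valuation on the fraction field of $R$, shows that $\Sigma_g$ is contained in the union of the walls. Thus $\Phi$ is linear on each chamber of their complement. A chamber is specified by choosing one sector in each $(\ell_k,m_k)$-quadrant. Crossing a wall for the $k^{\mathrm{th}}$ loop changes the gradient of $\Phi$ by a vector normal to the wall, so it changes only the coordinates belonging to that loop. The coordinates of the gradient belonging to a given loop therefore depend only on the sector for that loop. Consequently $\Phi = \sum_k \Phi_k$, where $\Phi_k$ involves only the variables of the $k^{\mathrm{th}}$ loop. This shows that $\Sigma_g$ is a union of entire walls.

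The function $\Phi_1$ is linear, equal to $\nu_1x_1$. Letting $x_1 \to \infty$ shows that every exponent occurring in $F$ has first coordinate at least $\nu_1$. Since $q_1 \nmid F$, we get $\nu_1=0$. The last coordinate is treated in the same way.

Now move $x$ slightly, without changing $\nu$, so that it lies on no wall. Suppose that a prime element $\pi \in R$ divides $c_\nu$. We first note that $\pi \nmid F$. This is already known if $\pi$ is associate to some $\lambda_j$. Otherwise it follows from Lemma \ref{Zero}, applied with the trivial valuation on the fraction field of $R/\pi$. Consider then the valuations $s \cdot \ord_\pi$ on the fraction field of $R$, for $s \geq 0$. The minimum
$$ \min_{\nu'} \big( s \cdot \ord_\pi c_{\nu'} + \nu' \cdot x \big) $$
is bounded independently of $s$, so only finitely many exponents ever attain it. It is attained by $\nu$ when $s=0$, but not when $s$ is large. For some $s$ it is therefore attained twice. By Lemma \ref{Zero}, $x$ lies on a wall, which is a contradiction.
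\end{proof}

\begin{corollary}
\label{Criterion}
Let $x \in \Omega$ have coordinates in the value group of $\KK$.
\begin{enumerate}
\item If $x \in \Sigma_g$, then for any bridge lengths $n_j \geq 0$ in the value group, the chain with length vector $x$ has a lift that lies in $\cZ_g$.
\item Let $(\lambda,q)$ be a point with $\val q = x$, except that the first or last coordinate of $q$ may be replaced by $0$. The $\lambda_j$ may also vanish. If $F(\lambda,q)=0$, then $x \in \Sigma_g$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $x \in \Sigma_g$, then $\Phi$ has different gradients on two of the chambers whose closures contain $x$. By Lemma \ref{Newton}, $\Phi(x)$ is therefore attained by two exponents with unit coefficients. Choose $\lambda_j$ of valuation $n_j$ with $1-\lambda_j$ a unit, and apply Lemma \ref{Zero}. This proves (1).

If $x \notin \Sigma_g$, let $\nu$ attain $\Phi(x)$. By Lemma \ref{Newton}, at a point as in (2) the term $c_\nu(\lambda)q^\nu$ has valuation exactly $\Phi(x)$, and all other terms have larger valuation. So $F(\lambda,q) \neq 0$.
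\end{proof}

\begin{proposition}
\label{AllWalls}
Every wall is contained in $\Sigma_g$.
\end{proposition}

\begin{proof}
Let $H = \{b\ell_k=am_k\}$ be a wall, and put $t=a+b$. Then $k \geq t$ and $g+1-k \geq t$, so $g \geq 2t-1$. We fix $a$ and $b$ and use induction on $g$. Choose positive integers $\ell_j,m_j$ whose length vector $x$ lies on $H$ and on no other wall. By Lemma \ref{Newton}, it is enough to show that $x \in \Sigma_g$. This assertion does not involve $\KK$, so we may take $\KK$ to be the completed algebraic closure of $\CC((\tau))$, with $\val \tau = 1$.

\textbf{Case 1: $g=2t-1$.} Here $k=t$. Let $E_j$ be the Tate curve $\KK^*/\tau^{(\ell_j+m_j)\ZZ}$, and form a chain of elliptic curves by gluing $\tau^{m_j} \in E_j$ to $1 \in E_{j+1}$. The two nodes on the middle component $E_t$ differ by a point of order $t$. So $E_t$ has a map of degree $t$ to $\PP^1$ that is totally ramified at both nodes. A general pointed curve of genus $t-1$ has a map of degree $t$ to $\PP^1$ that is totally ramified at the marked point. Attaching two such curves to $E_t$ gives an admissible cover, and hence a point in the closure of the $t$-gonal locus \cite{HM}. Specializing the two pointed curves, we see that our chain lies in this closure, and therefore in $\cZ_g$.

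The stable model of the chain over $\cO$ has the totally degenerate curve as its special fiber. It comes from a point with $\lambda=0$ and $\val q = x$. By Corollary \ref{Criterion}(2), $x \in \Sigma_g$.

\textbf{Case 2: $g>2t-1$.} After reversing the chain if necessary, we may assume that $g-k \geq t$. The length vector of the first $g-1$ loops then lies on a wall in genus $g-1$, with the same $a$ and $b$. By induction and Corollary \ref{Criterion}(1), the chain formed by these loops, with bridges of length $1$, has a lift $C$ in $\cZ_{g-1}$. Choose distinct points $p_1,p_2 \in C(\KK)$ that specialize to the same smooth point of the component $C_{w_{g-1}}$ of the special fiber. By Lemma \ref{AddNode}, which persists under the extension $\KK/\CC$, the curve $C/(p_1 \sim p_2)$ lies in $\cZ_g$.

The stable model of this curve again has the totally degenerate curve as its special fiber. It comes from a point $(\lambda,q)$ in which the last coordinate of $q$ is zero and the others have the valuations prescribed by $x$. By Corollary \ref{Criterion}(2), $x \in \Sigma_g$.
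\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The equivalence of (a) and (b) is \cite[Theorem 1.1]{Pf}. Condition (a) implies (c) by Proposition \ref{RankOne}, and it implies (d) by Corollary \ref{Petri}. Clearly (d) implies (e).

That (c) implies (e) is the argument of \cite[Proposition 2.2]{BJMNP}. Namely, if a lift $X$ has a Petri special pencil with moving part $L$, the basepoint-free pencil trick shows that $K_X-2L$ is effective. Specialization does not decrease rank \cite{Baker} and takes $K_X$ to the class of $K_\Gamma$, so the specialization of $L$ violates (c).

Finally, suppose that (a) fails. The length vector of $\Gamma$ lies on a wall, and hence in $\Sigma_g$ by Proposition \ref{AllWalls}. By Corollary \ref{Criterion}(1), $\Gamma$ has a lift over $\KK$ that lies in $\cZ_g$. This lift has a Petri special pencil, so (e) fails.
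\end{proof}

We close by showing that Brill-Noether generality of the skeleton is not sufficient for other graphs.

\begin{example}
\label{NotChain}
Let $\Gamma_0$ be the graph of genus $4$ with three vertices, each pair of which is joined by two edges of length $1$. Lim, Payne and Potashnik showed that $W^1_3(\Gamma_0)$ is a single point \cite[proof of Theorem 1.1]{LPP}. It follows that $W^1_2(\Gamma_0)$ is empty, and then, by Riemann-Roch, that $\Gamma_0$ is Brill-Noether general. Now intersect a quadric cone in $\PP^3$ with the cubic $h_1h_2h_3+\tau G=0$ over $\CC[[\tau]]$, where the linear forms $h_i$ and the cubic form $G$ are general. This is a regular model whose special fiber consists of three smooth conics, any two of which meet twice. Its general fiber is a canonical curve with skeleton $\Gamma_0$. The ruling of the cone cuts out a pencil $L$ on this curve with $2L$ canonical, and this pencil is Petri special.
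\end{example}

\begin{thebibliography}{BJMNP14}

\bibitem[AB15]{AB} O. Amini and M. Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. 362 (2015).

\bibitem[ACGH85]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Vol. I}, Springer, 1985.

\bibitem[Bak08]{Baker} M. Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory 2 (2008).

\bibitem[Bal89]{Ballico} E. Ballico, \emph{A remark on linear series on general $k$-gonal curves}, Boll. Un. Mat. Ital. A (7) 3 (1989).

\bibitem[BJMNP12]{BJMNP} V. Baratham, D. Jensen, C. Mata, D. Nguyen and S. Parekh, \emph{Towards a tropical proof of the Gieseker-Petri Theorem}, arXiv:1205.3987.

\bibitem[CDPR12]{CDPR} F. Cools, J. Draisma, S. Payne and E. Robeva, \emph{A tropical proof of the Brill-Noether Theorem}, Adv. Math. 230 (2012).

\bibitem[DM69]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

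\bibitem[EH83]{EH} D. Eisenbud and J. Harris, \emph{A simpler proof of the Gieseker-Petri theorem on special divisors}, Invent. Math. 74 (1983).

\bibitem[Far04]{F1} G. Farkas, \emph{Gaussian maps, Gieseker-Petri loci and large theta-characteristics}, arXiv:math/0402042.

\bibitem[Far07]{F2} G. Farkas, \emph{Rational maps between moduli spaces of curves and Gieseker-Petri divisors}, arXiv:0708.4188.

\bibitem[Gie82]{Gieseker} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982).

\bibitem[HM82]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[Ich00]{Ichikawa} T. Ichikawa, \emph{Generalized Tate curve and integral Teichm\"uller modular forms}, Amer. J. Math. 122 (2000).

\bibitem[JP14]{JP} D. Jensen and S. Payne, \emph{Tropical independence I: Shapes of divisors and a proof of the Gieseker-Petri theorem}, Algebra Number Theory 8 (2014), arXiv:1401.2584.

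\bibitem[KRZB16]{KRZB} E. Katz, J. Rabinoff and D. Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell-Weil rank}, Duke Math. J. 165 (2016).

\bibitem[Laz86]{Laz} R. Lazarsfeld, \emph{Brill-Noether-Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem[LPP11]{LPP} C. M. Lim, S. Payne and N. Potashnik, \emph{A note on Brill-Noether theory and rank determining sets for metric graphs}, arXiv:1106.5519.

\bibitem[Oss14]{Oss} B. Osserman, \emph{Limit linear series for curves not of compact type}, arXiv:1406.6699.

\bibitem[Pfl16a]{Pf} N. Pflueger, \emph{Special divisors on marked chains of cycles}, arXiv:1603.07364.

\bibitem[Pfl16b]{PfGonal} N. Pflueger, \emph{Brill-Noether varieties of $k$-gonal curves}, arXiv:1603.08856.

\bibitem[Pfl21]{PfVersal} N. Pflueger, \emph{Versality of Brill-Noether flags and degeneracy loci of twice-marked curves}, arXiv:2103.10969.

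\end{thebibliography}

\end{document}
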